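\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tZ}{\widetilde{\mathbb{Z}}^d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\Es}{\mathrm{Es}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hchi}{\hat{\chi}}

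\begin{document}

\title[A short proof of the two-arm estimate]{A short proof of the heterochromatic two-arm estimate for metric graph Gaussian free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Gaussian free field on the metric graph of $\Z^d$ ($d\ge3$, $d\neq6$), Cai and Ding determined the order of the probability that two points lie in clusters of opposite signs which both reach distance $N$. We give a short proof of their theorem, including its dependence on the distance between the points. The proof goes through the probability that no sign cluster meets both of two independent Brownian paths. Wick's formula and a summation by parts give the order of this probability directly at every scale, and this removes the need for a multi-scale separation lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns pairs of large sign clusters of the Gaussian free field (GFF) on a metric graph. We start with the model. Let $d\ge3$, and replace each nearest-neighbor edge of $\Z^d$ by an interval of length $d$. The result is the metric graph $\tZ$, whose graph distance we write as $|v-w|$. The GFF $\{\phi_v\}_{v\in\tZ}$ of Lupu \cite{Lupu} is obtained as follows.
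\begin{enumerate}
\item[(i)] On $\Z^d$, the field is centered Gaussian, and its covariance is the Green's function $G$ of the simple random walk.
\item[(ii)] Along the edges, these values are joined by independent bridges of a Brownian motion with variance $2$ at time $1$.
\end{enumerate}

We write $\|\cdot\|$ for the supremum norm on $\Z^d$ and $\bar v$ for a lattice point nearest to $v$. Let $B_v(N):=\{x\in\Z^d:\|x-\bar v\|\le N\}$, let $\partial B_v(N)$ be its inner boundary, and let $\tB_v(N)$ be the union of the edges with both endpoints in $B_v(N)$. The subscript is dropped when $v$ is the origin $\bm0$.

A \emph{cluster} is a connected component of $\{\phi\neq0\}$. Almost surely all clusters are bounded \cite{Lupu}. We write $A\lr A'$ if the sets $A$ and $A'$ intersect or some cluster meets both. We denote by $\cC_A$ the closure of the union of $A$ and the clusters that meet $A$. Throughout, $d\neq6$ and
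\[
\alpha:=(\tfrac d2-1)\wedge2,\qquad \beta:=(3-\tfrac d2)\vee0 .
\]
Single clusters are well understood, and we take the following four estimates as inputs:
\begin{align}
&\PP(x\lr y)\lesssim(|x-y|+1)^{2-d} &&\text{for } x,y\in\Z^d;\label{twopoint}\\
&\PP(\bm0\lr\partial B(N))\lesssim N^{-\alpha} &&\text{for } N\ge1;\label{onearm}\\
&\PP(B(n)\lr\partial B(N))\lesssim(n/N)^{\frac d2-1} &&\text{for } 3\le d\le5,\ N\ge n\ge1;\label{crossing}\\
&\PP(\capa(\cC_{\bm0})\ge T)\gtrsim T^{-\frac12} &&\text{for } T\ge1.\label{captail}
\end{align}
Here $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that depend only on $d$. The bound \eqref{twopoint} is \cite[Proposition 5.2]{Lupu}. The bound \eqref{onearm} is due to Cai and Ding \cite{CDhigh,CDone}, and independently to Drewitz, Pr\'evost and Rodriguez \cite{DPRone} for $d=3$; see \cite{Gao,RSZ} for new proofs. The bound \eqref{crossing} is \cite[Theorem 1.2]{CDone}, and \eqref{captail} follows from the exact law in \cite[Theorem 3.7]{DPRcap}. Most of these references work with $\{\phi\ge0\}$, which changes the probabilities by a factor of at most $2$.

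\subsection{Heterochromatic two-arm probabilities}

For $v,v'\in\tB(N)$, let $\mathsf H^v_{v'}(N)$ be the event that $v$ is joined to $\partial B(N)$ by a path in $\{\phi\ge0\}$, and $v'$ by a path in $\{\phi\le0\}$. Our purpose is to give a short proof of the main theorem of \cite{CDtwo}.

\begin{theorem}[{\cite[Theorem 1.1]{CDtwo}}]\label{thm:main}
Let $d\ge3$ and $d\neq6$. There are $C_1,c_1>0$ such that for all $N\ge C_1$ and $v,v'\in\tB(c_1N)$, with $\chi:=|v-v'|$,
\begin{align}
&\text{when }\chi\le1,\qquad \PP\big(\mathsf H^v_{v'}(N)\big)\asymp\chi^{\frac32}N^{-[(\frac d2+1)\wedge4]};\\
&\text{when }\chi\ge1,\qquad \PP\big(\mathsf H^v_{v'}(N)\big)\asymp\chi^{(3-\frac d2)\vee0}N^{-[(\frac d2+1)\wedge4]}.
\end{align}
\end{theorem}

With $\hchi:=\chi\wedge1$, the two statements together read
\begin{equation}\label{goal}
\PP\big(\mathsf H^v_{v'}(N)\big)\asymp\hchi^{\frac32}N^{-2\alpha}\big(\tfrac{\chi\vee1}{N}\big)^{\beta}.
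\end{equation}

This estimate is an ingredient in the study of pivotal edges \cite{CDcut} and of the scaling limit of the clusters \cite{CDscale}. To our knowledge, the proof in \cite{CDtwo} is the only earlier one. Besides the inputs above, it uses Werner's switching identity \cite{Werner}, the regularity theory of \cite{CDquasi}, a multi-scale separation lemma, exploration martingales, and constructions that glue clusters by adding loops. We use none of these, and no result of \cite{CDtwo}. That paper also estimates four-point functions and cluster volumes, which we do not revisit.

\subsection{Avoidance probabilities}

Let $\eta^N_v$ be the range of a Brownian motion on $\tZ$ started at $v$ and stopped on $\partial B(N)$. All Brownian motions are independent of each other and of $\phi$. We define the \emph{avoidance probability}
\[
q_N(v,v'):=\PP\big(\eta^N_v\nlr\eta^N_{v'}\big).
\]
We will deduce Theorem \ref{thm:main} from the following estimate.

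\begin{theorem}\label{thm:avoid}
Let $d\ge3$ and $d\ne6$. There are $C,c>0$ such that for all $N\ge C$ and $v,v'\in\tB(cN)$,
\begin{equation}\label{avoid}
\hchi^{\frac52}\big(\tfrac{\chi\vee1}{N}\big)^{\beta}\lesssim q_N(v,v')\lesssim\big(\tfrac{\chi\vee1}{N}\big)^{\beta}.
\end{equation}
\end{theorem}

The saving comes from the order of the steps. In \cite{CDtwo}, a separation lemma is proved first, so that endpoints can be moved and clusters glued, and the exponent is computed afterwards. We first compute the order of the supremum of $q_N$ over a box of any size, which requires no separation (Proposition \ref{prop:Q}). The main new step is the upper bound, in Lemmas \ref{lem:mass} and \ref{lem:sum}. Once it is known, the endpoints can be moved by a single use of the inequalities of Harnack and FKG (Lemma \ref{lem:move}).

\begin{remark}[related ideas]
Several ideas come from \cite{CDtwo}. A version of $q_N$ appears in Section 4 there. The exponent is found there by decomposing a hitting probability over boxes, and our Section \ref{sec:Qlower} is a variant of that argument. Thin tubes whose clusters are confined by the FKG inequality are also used there, as is the second moment method for producing arms.

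The harmonic representation in Lemma \ref{lem:arm} goes back to \cite{LW,CDone}, and related inequalities appear in \cite{CDquasi,Gao,RSZ}. The first identity in Lemma \ref{lem:wick} is the basis of Lupu's two-point formula. Weighting a cluster by the sum of $|\phi|$ over it is also done in \cite{Gao}. For $d\ge7$ we use diagrammatic bounds in the manner of \cite{AN}.
\end{remark}

\textbf{Statements about constants.} The constants $C,c>0$ may change between occurrences. They depend only on $d$, unless another parameter is displayed. Radii of boxes are integers, and we suppress integer parts.

\textbf{Organization of this paper.} Section \ref{sec:heur} explains the exponents, and Section \ref{sec:prelim} collects the tools. Section \ref{sec:Q} estimates the supremum of $q_N$ over a box. We prove Theorem \ref{thm:avoid} in Section \ref{sec:reg} and Theorem \ref{thm:main} in Section \ref{sec:twoarm}.

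\section{Heuristic for the exponents}\label{sec:heur}

This section is not used in the proofs.

A cluster reaches distance $N$ in the presence of an obstacle with probability about $N^{-\alpha}$ times the probability that a Brownian motion escapes the obstacle. Applying this to each of the two clusters gives $\PP(\mathsf H^v_{v'}(N))\approx N^{-2\alpha}q_N(v,v')$ for $\chi\ge1$.

To find $q_N$ when $d<6$, take a cluster of diameter $N$ and a Brownian motion at distance $N$ from it. They meet with probability of order one. The first meeting takes place in one of $(N/r)^d$ boxes of size $r$. For a given box, the motion gets there with probability $(r/N)^{d-2}$ and the cluster with probability $(r/N)^{d/2-1}$. They avoid each other on the way with probability $q$, the value of $q_N$ at distance $r$. Thus
\[
(N/r)^d\,(r/N)^{d-2}\,(r/N)^{\frac d2-1}\,q\approx1,
\]
that is, $q\approx(r/N)^{3-d/2}$. When $d>6$, the triangle diagram converges and $q$ is of order one.

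For $\chi\le1$ there are three further costs, each of order $\chi^{1/2}$. The field must vanish between $v$ and $v'$, and each of the two clusters must grow from a point at distance $\chi$ from a zero.

\section{Preliminaries}\label{sec:prelim}

The letters $A,D,K,\Gamma$ denote compact subsets of $\tZ$ with finitely many components. For a finitely supported $f:\Z^d\to\mathbb R$ we write $u(f):=\sum_xf(x)u(x)$, and we use the same convention in each argument of a Green's function and for the starting point of a Brownian motion. We set $g(v,w):=(|v-w|+1)^{2-d}$ and $\Ann(n):=B(2n)\setminus B(n)$.

\subsection{Brownian motion on $\tZ$}

Let $\tS$ be the Brownian motion on $\tZ$, with law $\tP_v$ when started at $v$, and let $\tau_D$ be its hitting time of $D$. Let $G_D$ be its Green's function when killed on $D$, normalized so that $G_\emptyset$ extends $G$. We use standard potential theory; see \cite[Section 2]{Lupu} and \cite[Chapters 4 and 6]{LL}. In particular $G\asymp g$, and
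\begin{gather}
G_D(w,v)=\tP_w(\tau_v<\tau_D)\,G_D(v,v),\qquad G_D(v,v)\lesssim\dist(v,D)\wedge1,\label{green}\\
(G_D-G_{D\cup K})(v,w)=\tE_v\big[G_D(\tS_{\tau_K},w);\tau_K<\tau_D\big].\label{greendiff}
\end{gather}

\textbf{Capacity.} The equilibrium measure $e_K$ is the measure on $K$ with potential $\int G(v,w)\,e_K(\mathrm dw)=\tP_v(\tau_K<\infty)$. Its total mass is $\capa(K)$. One has $e_K(\tB(n))\le\capa(\tB(n))\lesssim n^{d-2}$.

If $K$ lies within Euclidean distance $\rho$ of a straight segment of length at most $r$, where $1\le\rho\le r/2$, then
\begin{equation}\label{tube}
\tP_v(\tau_K<\infty)\lesssim\dist(v,K)^{2-d}\capa(K)\lesssim\frac{(r/\dist(v,K))^{d-2}}{\log(r/\rho)}.
\end{equation}
To bound the capacity, extend the segment to length $r$ and put unit masses on $O(r)$ lattice points along it. On $K$, their potential is $\gtrsim\sum_{k\le r}(\rho+k)^{2-d}\gtrsim r^{3-d}\log(r/\rho)$. Now integrate this potential against $e_K$.

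\textbf{Escape probabilities.} For $v\in\tB(N)$, let
\[
\Es^N_D(v):=\tP_v(\tau_{\partial B(N)}<\tau_D)=\PP(\eta_v^N\cap D=\emptyset).
\]
This function vanishes on $D$ and is harmonic off $D\cup\partial B(N)$, so it is subharmonic inside the box. Hence it is convex on edges and satisfies the mean value inequality
\begin{equation}\label{meanvalue}
\sup_{\tB(r)}\Es^N_D\lesssim r^{-d}\sum_{x\in B(2r)}\Es^N_D(x)\qquad(2\le 2r\le N).
\end{equation}

Fix a smooth $\zeta:\mathbb R^d\to[0,1]$ which equals $1$ on $[-\frac32,\frac32]^d$ and $0$ outside $(-2,2)^d$. Let $\zeta_n(x):=\zeta(x/n)$ on $\Z^d$, extended linearly along edges. If $\Delta$ is the generator of the simple random walk, then $|\Delta\zeta_n|\lesssim n^{-2}\one_{\Ann(n)}$ for $n\ge2$.

\begin{lemma}\label{lem:cutoff}
For all $D$, $n\ge2$, $v\in\tB(n)$ and $w\notin\tB(2n)$,
\begin{align}
\Es^{2n}_D(v)&\lesssim n^{-2}G_D(v,\one_{\Ann(n)}),\label{out}\\
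\tP_w(\tau_{B(n)}<\tau_D)&\lesssim n^{-2}G_D(w,\one_{\Ann(n)}),\label{in}\\
e_D(\tB(n))&\lesssim n^{-2}\sum\nolimits_{y\in\Ann(n)}\tP_y(\tau_D=\infty).\label{equil}
\end{align}
\end{lemma}

\begin{proof}
We have $\zeta_n=G(\cdot,-\Delta\zeta_n)$. By \eqref{greendiff}, for all $z$ and $K$,
\[
\zeta_n(z)-\tE_z\big[\zeta_n(\tS_{\tau_K});\tau_K<\infty\big]=G_K(z,-\Delta\zeta_n).
\]
Taking $z=v$ and $K=D\cup\partial B(2n)$ gives \eqref{out}. Taking $z=w$ and $K=D\cup B(n)$ gives \eqref{in}. Finally, since $\Delta\zeta_n$ sums to zero,
\[
\int\zeta_n\,\mathrm de_D=-\sum_y\Delta\zeta_n(y)\tP_y(\tau_D<\infty)=\sum_y\Delta\zeta_n(y)\tP_y(\tau_D=\infty),
\]
which gives \eqref{equil}.
\end{proof}

\subsection{Properties of GFFs}

Let $\PP^D$ be the law of the GFF with covariance $G_D$, which vanishes on $D$. We use three standard facts.

\textbf{Markov property} (\cite{Lupu}, \cite[Theorem 8]{DW}). Under $\PP^D$, given $\cC_A$ and the field on it, the field outside $\cC_A$ has law $\PP^{D\cup\cC_A}$. Let $\cC_A^-$ be defined like $\cC_A$, but using only negative clusters. Given $\cC_A^-$ and the field on it, the conditional mean of $\phi_x$ is $\tE_x[\phi_{\tS_\tau};\tau<\infty]$, where $\tau=\tau_{D\cup\cC_A^-}$.

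\textbf{Isomorphism theorem} (\cite[Proposition 2.1]{Lupu}). There is a Poisson process of loops such that, for each $D$, the occupation field of the loops avoiding $D$ has the law of $\frac12\phi^2$ under $\PP^D$. We need only two consequences.
\begin{enumerate}
\item[(a)] There is a coupling of fields $\phi^D\sim\PP^D$ in which $|\phi^D|$ decreases in $D$, and $|\phi^D|$ is independent of the restriction of $|\phi^\emptyset|$ to $D$.
\item[(b)] (FKG inequality, \cite[Theorem 20.4]{LP}.) Two increasing functions of $|\phi|$ are positively correlated, and so are two decreasing ones.
\end{enumerate}

\textbf{Zeros.} For a subinterval $J$ of an edge, with length $|J|$,
\begin{equation}\label{zero}
\PP(\phi\text{ has a zero in }J)\asymp|J|^{\frac12}.
\end{equation}
Indeed, let $a$ be an endpoint of $J$. The process $\phi_\cdot\, G(a,a)/G(\cdot,a)-\phi_a$ is independent of $\phi_a$, and its range over $J$ is an interval around $0$ with length of order $|J|^{1/2}$. The event in \eqref{zero} says that $-\phi_a$ falls in this range.

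\subsection{Clusters weighted by the field}

Define $h^D_A(v):=\EE^D[|\phi_v|;v\lr A]$.

\begin{lemma}\label{lem:arm}
For $v\notin A\cup D$,
\begin{equation}\label{weight}
h_A^D(v)\asymp G_D(v,v)^{\frac12}\,\PP^D(v\lr A).
\end{equation}
Suppose also that a finite set $\Sigma\subset\Z^d$ separates $v$ from $A$, and is at distance at least $n\ge1$ from $A$ in the supremum norm. Then
\begin{equation}\label{armbound}
h_A^D(v)\lesssim n^{-\alpha}\,\tP_v(\tau_\Sigma<\tau_D).
\end{equation}
\end{lemma}

\begin{proof}
Let $s^2:=G_D(v,v)$ and $t^2:=G_{D\cup\cC_A}(v,v)\le s^2$. Almost surely $\{t=0\}=\{v\lr A\}$. On $\{t>0\}$, the conditional law of $\phi_v$ given $\cC_A$ is $N(0,t^2)$. Therefore
\[
h_A^D(v)=\sqrt{2/\pi}\;s\;\EE^D[1-t/s].
\]
Divide the inequality $\PP^D(|\phi_v|\le\epsilon,t>0)\le\PP^D(|\phi_v|\le\epsilon)$ by $\epsilon$, and let $\epsilon\downarrow0$. Fatou's lemma gives $\EE^D[s/t;t>0]\le1$. Since $1-t/s\le s/t-1$, it follows that $\EE^D[1-t/s]$ lies between $\PP^D(t=0)$ and $2\PP^D(t=0)$. This proves \eqref{weight}.

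For \eqref{armbound}, let $\tau:=\tau_{D\cup\cC_A^-}$ and $u(x):=\tE_x[\phi_{\tS_\tau}\vee0;\tau<\infty]$. The field is nonnegative on the boundary of $D\cup\cC_A^-$, so $u(x)$ is the conditional mean of $\phi_x$ when $x\notin\cC_A^-$. Also $u=0$ on $\cC_A^-\setminus A$. For $x\notin A$,
\[
\phi_x\one_{x\notin\cC_A^-}=(\phi_x\vee0)\one_{x\lr A}+\phi_x\one_{x\nlr A}.
\]
By the symmetry $\phi\mapsto-\phi$, this gives $h_A^D(x)=2\EE^D[u(x)]$.

Only paths with $\tS_\tau\in A$ contribute to $u(v)$, and they visit $\Sigma$ before $D$. Hence $u(v)\le\tE_v[u(\tS_{\tau_\Sigma});\tau_\Sigma<\tau_D]$. Taking expectations,
\[
h_A^D(v)\le\tP_v(\tau_\Sigma<\tau_D)\max\nolimits_\Sigma h_A^D.
\]
The maximum is $O(n^{-\alpha})$ by \eqref{weight}, property (a) and \eqref{onearm}.
\end{proof}

Given a finitely supported $f\ge0$, define under $\PP^D$
\[
m_v:=\sum\nolimits_xf(x)|\phi_x|\one_{x\lr v},\qquad V_v:=(G_D-G_{D\cup\cC_v})(f,f).
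\]

\begin{lemma}\label{lem:wick}
For all $D$ and $v$,
\begin{align}
\EE^D[|\phi_v|m_v]&=G_D(v,f),\label{wick1}\\
\EE^D[|\phi_v|^3m_v]&=3G_D(v,v)G_D(v,f),\label{wick2}\\
\EE^D[|\phi_v|m_v^3]&=3\EE^D[|\phi_v|m_vV_v].\label{wick3}
\end{align}
\end{lemma}

\begin{proof}
Given $\cC_v$ and the field on it, $\phi(f)$ is Gaussian with mean $\mathrm{sgn}(\phi_v)m_v$ and variance $G_D(f,f)-V_v$. So the left-hand sides of \eqref{wick1} and \eqref{wick2} are $\EE^D[\phi_v\phi(f)]$ and $\EE^D[\phi_v^3\phi(f)]$, and Wick's formula evaluates both. In the same way,
\[
3G_D(f,f)G_D(v,f)=\EE^D[\phi_v\phi(f)^3]=\EE^D\big[|\phi_v|\big(m_v^3+3m_v(G_D(f,f)-V_v)\big)\big].
\]
Together with \eqref{wick1}, this gives \eqref{wick3}.
\end{proof}

\section{Estimates on avoidance probabilities}\label{sec:Q}

We first record three identities and inequalities which hold in all dimensions. With $D=\cC_{\eta_y^N}$, the definition of $q_N$ gives
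\begin{equation}\label{qEs}
q_N(x,y)=\EE[\Es_D^N(x)].
\end{equation}
Let $F\ge0$ be a function of $\cC_w$ and the field on it. With the same $D$, the Markov property gives
\begin{equation}\label{swap}
\EE\big[|\phi_w|F\,\Es^N_{\cC_w}(y)\big]=\EE\big[|\phi_w|F;w\nlr\eta_y^N\big]=\EE\big[\EE^D[|\phi_w|F]\big].
\end{equation}
Finally, stopping the paths earlier shows that for $z\in\Z^d$,
\begin{equation}\label{translate}
q_N(v,v')\le q_{N'}(v-z,v'-z)\qquad\text{if }v,v'\in\tB_z(N')\subset\tB(N).
\end{equation}

For $1\le r\le N$, define
\[
Q(r,N):=\sup\nolimits_{v,v'\in\tB(r)}q_N(v,v').
\]
This is increasing in $r$ and decreasing in $N$. By \eqref{qEs}, $q_N$ is convex on edges in each variable, so the supremum is attained at lattice points.

\begin{proposition}\label{prop:Q}
Let $3\le d\le5$. Then $Q(r,N)\lesssim(r/N)^\beta$ for $1\le r\le N$, and $Q(r,N)\gtrsim(r/N)^\beta$ for $8\le r\le N$.
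\end{proposition}

In the rest of this section $3\le d\le5$, so that $\alpha=\frac d2-1$ and $\beta=3-\frac d2$. Both bounds use the next lemma.

\begin{lemma}\label{lem:box}
For $r\ge1$, $n\ge4r$, $y\in\tB(4r)$ and $w\in\Z^d$ with $\|w\|\ge2n$,
\[
\EE\big[|\phi_w|\,\Es^n_{\cC_w}(y);w\lr\tB(r)\big]\lesssim r^{\frac d2-1}n^{2-d}\,Q(4r,n).
\]
\end{lemma}

\begin{proof}
By \eqref{swap}, the left-hand side is $\EE[h^D_{\tB(r)}(w)]$ with $D=\cC_{\eta_y^n}$. Apply \eqref{armbound} with $\Sigma=\partial B(2r)$, then \eqref{in}, and then the strong Markov property on $\partial B(n)$:
\[
h^D_{\tB(r)}(w)\lesssim r^{-1-\frac d2}\sum_{x\in B(4r)}G_D(x,w)\lesssim r^{-1-\frac d2}n^{2-d}\sum_{x\in B(4r)}\Es_D^n(x).
\]
Now take expectations and use \eqref{qEs}.
\end{proof}

\subsection{Lower bound in Proposition \ref{prop:Q}}\label{sec:Qlower}

It suffices to show $Q(4r,N)\gtrsim(r/N)^\beta$ for $2\le r\le N/4$. Let $K=\cC_{\bm0}$ and $T=2\,\capa(\tB(3N))\asymp N^{d-2}$. By the FKG inequality and \eqref{captail},
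\[
\EE[|\phi_{\bm0}|;\capa(K)\ge T]\gtrsim N^{1-\frac d2}.
\]
By \eqref{weight} and \eqref{onearm}, $\EE[|\phi_{\bm0}|;\bm0\lr\partial B(LN)]\lesssim(LN)^{1-\frac d2}$. So for a large constant $L$,
\[
\EE\big[|\phi_{\bm0}|;\capa(K)\ge T,\ K\subset\tB(LN)\big]\gtrsim N^{1-\frac d2}.
\]
On this event, $e_K$ gives mass at least $T/2$ to $\tB(LN)\setminus\tB(3N)$. Cover this region by $O((N/r)^d)$ boxes $\tB_z(r)$ with $\|z\|\ge2N$. For each of them, \eqref{equil} and Lemma \ref{lem:box}, both translated by $z$, give
\begin{align*}
\EE\big[|\phi_{\bm0}|\,e_K(\tB_z(r))\big]&\lesssim r^{-2}\sum_{y\in B_z(2r)}\EE\big[|\phi_{\bm0}|\,\tP_y(\tau_K=\infty);\bm0\lr\tB_z(r)\big]\\
&\lesssim r^{\frac{3d}2-3}N^{2-d}\,Q(4r,N).
\end{align*}
Summing over the boxes yields $N^{\frac d2-1}\lesssim r^{\frac d2-3}N^2\,Q(4r,N)$, as required. \qed

\subsection{Upper bound in Proposition \ref{prop:Q}}

To reverse the previous argument, we must know that a cluster which enters a box is likely to be hit there, whatever obstacle is present. The next lemma expresses this. Let $f$ be the uniform probability on $B(r)$. For an integer $L\ge2$, set
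\[
p(K):=\tP_f(\tau_K<\tau_{\partial B(Lr)}).
\]

\begin{lemma}\label{lem:mass}
For each $\delta>0$ there are $L=L(\delta)$ and $C(\delta)$ such that for all $r\ge1$, $D$ and $w$,
\[
G_D(w,f)\le r^{1-\frac d2}\,\EE^D\Big[|\phi_w|\big(\delta\one_{w\lr B(r)}+C(\delta)\,p(\cC_w)\big)\Big].
\]
\end{lemma}

\begin{proof}
Write $m:=r^{\frac d2-1}m_w$, $p:=p(\cC_w)$ and $\langle\,\cdot\,\rangle:=\EE^D[|\phi_w|\,\cdot\,]$. The superharmonic function $G(\cdot,f)$ is $O(r^{2-d})$ everywhere and $O((Lr)^{2-d})$ on $\partial B(Lr)$. Use \eqref{greendiff}, and split according to whether $\cC_w$ is hit before $\partial B(Lr)$:
\[
V_w\le\tE_f\big[G(\tS_{\tau_{\cC_w}},f);\tau_{\cC_w}<\infty\big]\lesssim r^{2-d}(p+L^{2-d}).
\]
Hence \eqref{wick3} gives
\begin{equation}\label{cubic}
\langle m^3\rangle\lesssim\langle mp\rangle+L^{2-d}\langle m\rangle\le2\langle m\rangle.
\end{equation}
For any $\lambda>0$ we have the pointwise bounds
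\[
m\le\tfrac\delta2\one_{m>0}+4\delta^{-2}m^3,\qquad mp\le\lambda p+\lambda^{-2}m^3.
\]
Combining them with \eqref{cubic},
\[
\langle m\rangle\le\tfrac\delta2\langle\one_{m>0}\rangle+C\delta^{-2}\Big(\lambda\langle p\rangle+(\lambda^{-2}+L^{2-d})\langle m\rangle\Big).
\]
Choose $\lambda$ and $L$ so that the coefficient of $\langle m\rangle$ on the right is at most $\frac12$. Since $\langle m\rangle=r^{\frac d2-1}G_D(w,f)$ by \eqref{wick1}, and $m>0$ implies $w\lr B(r)$, the lemma follows.
\end{proof}

The term involving $p$ is controlled by a summation by parts.

\begin{lemma}\label{lem:sum}
Let $R:=Lr$. For $n\ge4R$ and $y\in\tB(r)$,
\[
\sum\nolimits_{w\in\Ann(n)}\EE\big[|\phi_w|\,p(\cC_w)\,\Es^{8n}_{\cC_w}(y)\big]\lesssim R^2n^{\frac d2-1}.
\]
\end{lemma}

\begin{proof}
Let $K=\cC_{\bm0}$, $u:=\Es_K^{6n}$ and $p_z:=p(K-z)$. Translate the term indexed by $w$ by $z=-w$. Since $B(6n)\subset B_z(8n)$, this term is at most $\EE[|\phi_{\bm0}|\,p_z\,u(y+z)]$. Moreover, $p_z=0$ unless $\bm0\lr\partial B(n/2)$. By \eqref{weight} and \eqref{onearm}, it is therefore enough to prove the deterministic bound
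\begin{equation}\label{determ}
\sum\nolimits_{z\in B(2n)}p_z\,u(y+z)\lesssim R^2n^{d-2}.
\end{equation}

Let $\omega$ be the hitting distribution of $\partial B(2R)$ under $\tP_f$, and let $\kappa:=\omega-f$. For $z\in B(4n)$, let $\bar u$ be the harmonic function in $\tB_z(2R)$ that agrees with $u$ on $\partial B_z(2R)$. By the strong Markov property,
\[
\bar u(x)-u(x)=\tE_x\big[\bar u(\tS_{\tau_K});\tau_K\le\tau_{\partial B_z(2R)}\big]\ge0.
\]
Average over $x\in B_z(r)$, and apply Harnack's inequality to $\bar u$ on $\tB_z(R)$. This gives
\[
\sum\nolimits_x\kappa(x)u(z+x)\gtrsim p_z\,\bar u(y+z)\ge p_z\,u(y+z).
\]
Multiplying by $\zeta_{2n}(z)$ and summing over $z$, we bound the left-hand side of \eqref{determ} by a constant times
\[
\sum\nolimits_{x'\in B(5n)}u(x')\sum\nolimits_x\kappa(x)\zeta_{2n}(x'-x).
\]
The signed measure $\kappa$ is symmetric, is supported in $B(2R)$, has total mass zero and has total variation at most $2$. By Taylor's formula, the inner sum is $O(R^2n^{-2})$. As $0\le u\le1$, we obtain \eqref{determ}.
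\end{proof}

We now prove the upper bound. By monotonicity, we may assume that $r$ and $N=8n$ are powers of $2$. Fix $\delta>0$, and let $n\ge C(\delta)r$. We apply the last two lemmas with $2r$ in place of $r$, so $f$ is now uniform on $B(2r)$.

Let $x,y\in\tB(r)$ and $D=\cC_{\eta_y^{8n}}$. By \eqref{meanvalue} and \eqref{out},
\[
\Es_D^{8n}(x)\le\Es_D^{2n}(x)\lesssim\Es_D^{2n}(f)\lesssim n^{-2}\sum\nolimits_{w\in\Ann(n)}G_D(w,f).
\]
Take expectations, and use \eqref{qEs}, Lemma \ref{lem:mass} and \eqref{swap}:
\[
q_{8n}(x,y)\lesssim n^{-2}r^{1-\frac d2}\sum_{w\in\Ann(n)}\EE\Big[|\phi_w|\big(\delta\one_{w\lr B(2r)}+C(\delta)p(\cC_w)\big)\Es^{8n}_{\cC_w}(y)\Big].
\]
For the first term, use $\Es^{8n}\le\Es^{n/2}$ and Lemma \ref{lem:box} with radii $2r$ and $n/2$. For the second, use Lemma \ref{lem:sum}. The result is
\[
Q(r,N)\le C\delta\,Q(8r,N/16)+C(\delta)(r/N)^\beta,
\]
where $C$ does not depend on $\delta$. Choose $\delta$ with $C\delta\,2^{7\beta}\le\frac12$. Let $\Phi(k):=2^{k\beta}\sup_rQ(r,2^kr)$, where $r$ ranges over powers of $2$. Then $\Phi(k)\le2^{k\beta}$ for all $k$, and $\Phi(k)\le\frac12\Phi(k-7)+C$ for all large $k$. Hence $\Phi$ is bounded, and Proposition \ref{prop:Q} is proved. \qed

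\section{Regularity of avoidance probabilities}\label{sec:reg}

In this section we prove Theorem \ref{thm:avoid}. Note that
\begin{equation}\label{Qupper}
Q(r,N)\lesssim(r/N)^\beta
\end{equation}
holds for all $d\ne6$, since it is trivial for $d\ge7$. Together with \eqref{translate}, this gives the upper bound in \eqref{avoid}. For the lower bound we move the starting points along thin sets.

\begin{lemma}\label{lem:move}
Let $R<N$. Let $\Gamma\subset\Gamma_+$ and $\Gamma'\subset\Gamma'_+$ be subsets of $\tB(R)$, with $v,x\in\Gamma$ and $v',y\in\Gamma'$. Let $\lambda>0$. Suppose that $u(v)\ge\lambda u(x)$ for every $u\ge0$ harmonic in a neighborhood of $\Gamma$, and that $u(v')\ge\lambda u(y)$ for every $u\ge0$ harmonic in a neighborhood of $\Gamma'$. Set
\begin{gather*}
\mathsf Z:=\{\cC_\Gamma\subset\Gamma_+,\ \cC_{\Gamma'}\subset\Gamma'_+,\ \Gamma\nlr\Gamma'\},\\
\xi:=\tP_x(\tau_{\Gamma'_+}<\infty)+\tP_y(\tau_{\Gamma_+}<\infty).
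\end{gather*}
Then
\[
q_N(v,v')\ge\lambda^2\,\PP(\mathsf Z)\,\big(q_N(x,y)-\xi\,Q(R,N)\big).
\]
\end{lemma}

\begin{proof}
We drop the superscript $N$. If $K$ is disjoint from $\Gamma$, then $\Es_K(v)\ge\lambda\Es_K(x)$. The same holds for $\Gamma'$, $v'$ and $y$. Apply this first with $K=\cC_{\eta_v}$ and then with $K=\cC_{\Gamma'\cup\eta_y}$:
\[
q_N(v,v')\ge\lambda\,\PP(\eta_v\nlr\Gamma'\cup\eta_y)\ge\lambda^2\,\PP(\Gamma\cup\eta_x\nlr\Gamma'\cup\eta_y).
\]
Let $\mathsf F:=\{\eta_x\cap\Gamma'_+=\emptyset,\ \eta_y\cap\Gamma_+=\emptyset\}$. The last event above contains $\mathsf Z\cap\mathsf F\cap\{\eta_x\nlr\eta_y\}$. Given the paths, both $\mathsf Z$ and $\{\eta_x\nlr\eta_y\}$ are decreasing in $|\phi|$. So the FKG inequality gives
\[
q_N(v,v')\ge\lambda^2\,\PP(\mathsf Z)\,\PP(\mathsf F,\eta_x\nlr\eta_y).
\]
If $\eta_x$ hits $\Gamma'_+$, discard its part before the hitting time, and do likewise for $\eta_y$ and $\Gamma_+$. By the strong Markov property, $\PP(\mathsf F^c,\eta_x\nlr\eta_y)\le\xi\,Q(R,N)$.
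\end{proof}

It remains to prove the lower bound in \eqref{avoid}, which is trivial for $v=v'$. By \eqref{translate}, at the cost of doubling $N$, we may assume $\bar v=\bm0$. Let $R_0$ be a large constant, to be fixed in Section \ref{sec:far}.

\subsection{The case $\chi\ge R_0$}\label{sec:far}

\textbf{When $d\ge7$.} Write $\Box_z:=\tB_z(1)$ for $z\in\Z^d$. These boxes cover $\tZ$. By \eqref{twopoint} and $G\asymp g$,
\begin{equation}\label{unitbox}
\PP(\Box_y\lr\Box_z)\lesssim g(y,z),\qquad\tP_w(\tau_{\Box_z}<\infty)\lesssim g(w,z).
\end{equation}
A union bound gives
\[
1-q_N(v,v')\lesssim\sum\nolimits_{y,z\in\Z^d}g(v,y)g(y,z)g(z,v')\lesssim\chi^{6-d}.
\]
So $q_N(v,v')\ge\frac12$ if $R_0$ is large.

\textbf{When $3\le d\le5$.} Let $r:=\|\bar v'\|\asymp\chi$. Apply the lower bound of Proposition \ref{prop:Q} to $Q(r,2N)$, and then use \eqref{translate}. This gives $y\in B(2r)$ with
\[
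q_N(\bm0,y)\gtrsim(r/N)^\beta.
\]
By \eqref{Qupper} and $\beta>0$, we must have $\|y\|\gtrsim r$. After reflecting coordinates of $y$, we may assume that $y$ and $\bar v'$ lie in the same closed orthant. The straight segment from $\bar v'$ to $y$ then stays at distance $\gtrsim r$ from $\bm0$.

Let $\epsilon>0$ be small and $\rho:=\epsilon r$. We take $R_0$ large in terms of $\epsilon$, so that $\rho\ge2$. By \eqref{crossing}, there is a constant $L$ with $\PP(B(2\rho)\lr\partial B(L\rho))\le\frac12$. Choose lattice points $z_0=\bar v',z_1,\dots,z_k=y$ along the segment, with $\|z_{i+1}-z_i\|\le\rho$ and $k\lesssim1/\epsilon$. Apply Lemma \ref{lem:move} with $x=\bm0$, $R=3r$ and
\[
\Gamma=\tB(2\rho),\quad\Gamma_+=\tB(L\rho),\quad\Gamma'=\bigcup\nolimits_i\tB_{z_i}(2\rho),\quad\Gamma'_+=\bigcup\nolimits_i\tB_{z_i}(L\rho).
\]
For small $\epsilon$, the sets $\Gamma_+$ and $\Gamma'_+$ are disjoint, so $\PP(\mathsf Z)\ge2^{-k-2}$ by the FKG inequality. Harnack's inequality along the chain of boxes allows $\lambda=c(\epsilon)$. By \eqref{tube}, $\xi\lesssim1/\log(1/\epsilon)$. In view of \eqref{Qupper}, we can fix $\epsilon=\epsilon(d)$ so that $\xi\,Q(3r,N)\le\frac12q_N(\bm0,y)$. The lemma then gives $q_N(v,v')\gtrsim(\chi/N)^\beta$.

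\subsection{The case $0<\chi\le R_0$}

Let $R$ be a large constant, and let $x:=(R,0,\dots,0)$ and $y:=-x$. By Section \ref{sec:far},
\begin{equation}\label{farpair}
q_N(x,y)\gtrsim(R/N)^\beta,
\end{equation}
with an implicit constant that does not depend on $R$.

Choose a simple lattice path $\gamma$ from $x$ to $y$ that passes through $v$ and $v'$ and follows the first coordinate axis outside $B(R_1)$. Here $R_1$ depends only on $R_0$. Since $q_N$ is symmetric, we may assume that $\gamma$ visits $v$ before $v'$. The part of $\gamma$ between $v$ and $v'$ contains a subinterval of an edge with length $\hchi/2$. Let $J$ be its open middle third.

Let $U$ and $U_+$ be the sets of points within graph distance $\frac12$ and $1$ of $\gamma$, respectively. Both are trees. Let $\Gamma\ni v,x$ and $\Gamma'\ni v',y$ be the two components of $U\setminus J$. Let $\Gamma_+$ and $\Gamma'_+$ be the corresponding components of $U_+\setminus J$, each with the closure of $J$ added. We estimate the three quantities in Lemma \ref{lem:move}.

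\begin{itemize}
\item The event $\mathsf Z$ occurs if $\phi$ has a zero in $J$ and in each of the $O(R)$ intervals that form $U_+\setminus U$. By \eqref{zero} and the FKG inequality, $\PP(\mathsf Z)\ge c(R)\hchi^{1/2}$.

\item Consider the probability of hitting $x$ before leaving $\Gamma$, as a function of the starting point on $\gamma\cap\Gamma$. It is piecewise linear, and it rises from $0$ at the end of $J$ to $1$ at $x$. At each lattice point, its slope increases by at most $C$ times its value. So all its slopes are at least $c(R)$, and its value at $v$ is at least $c(R)\hchi$. The same holds for $\Gamma'$. By optional stopping, we may take $\lambda=c(R)\hchi$.

\item The set $\Gamma'_+$ lies within distance $CR_1$ of the segment from $\bm0$ to $y$, and the symmetric statement holds for $\Gamma_+$. By \eqref{tube}, $\xi\to0$ as $R\to\infty$.
\end{itemize}

By \eqref{Qupper} and \eqref{farpair}, we can fix $R=R(d)$ so that $\xi\,Q(2R,N)\le\frac12q_N(x,y)$. Lemma \ref{lem:move}, applied in $\tB(2R)$, gives $q_N(v,v')\gtrsim\hchi^{5/2}N^{-\beta}$. This completes the proof of Theorem \ref{thm:avoid}. \qed

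\section{Estimates on heterochromatic two-arm probabilities}\label{sec:twoarm}

We now prove \eqref{goal}. Both sides vanish if $v=v'$, so we assume $v\neq v'$. Let
\[
\overline{\mathsf H}:=\{v\lr\partial B(N),\ v'\lr\partial B(N),\ v\nlr v'\}.
\]
Almost surely, zero is not a local extremum of $\phi$. Also, the signs of two distinct clusters are independent and uniform. Hence $\PP(\mathsf H^v_{v'}(N))=\frac14\PP(\overline{\mathsf H})$. We will often use the following consequence of \eqref{green}:
\begin{equation}\label{near}
G_D(v,v)\lesssim\hchi\ \text{ if }v'\in D,\qquad G_D(v',v')\lesssim\hchi\ \text{ if }v\in D.
\end{equation}

\subsection{Upper bound in Theorem \ref{thm:main}}

All paths in this subsection are stopped on $\partial B(N/2)$. Let $v\notin D$. Decompose a path from $v$ at its last exit from $B_v(3)$, and use $G_D(v,\cdot)\le G_D(v,v)$. This gives
\[
\Es_D^{N/2}(v)\lesssim G_D(v,v)\sum\nolimits_{x\in\partial B_v(4)}\PP\big(\eta_x\cap(D\cup\tB_v(3))=\emptyset\big).
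\]
By Lemma \ref{lem:arm} with $\Sigma=\partial B(N/2)$, it follows that
\begin{equation}\label{onecluster}
\PP^D(v\lr\partial B(N))\lesssim N^{-\alpha}G_D(v,v)^{\frac12}\sum_{x\in\partial B_v(4)}\PP\big(\eta_x\cap(D\cup\tB_v(3))=\emptyset\big).
\end{equation}
Apply \eqref{onecluster} first at $v'$ with $D=\cC_v$, which produces paths $\eta_y$ with $y\in\partial B_{v'}(4)$. Then apply it at $v$ with $D=\cC_{\eta_y\cup\{v'\}}$. By the Markov property and \eqref{near},
\begin{align}
\PP(\overline{\mathsf H})&\lesssim\hchi^{\frac12}N^{-\alpha}\sum_y\PP\big(v\lr\partial B(N),\ v\nlr\eta_y\cup\{v'\},\ \eta_y\cap\tB_{v'}(3)=\emptyset\big)\notag\\
&\lesssim\hchi N^{-2\alpha}\sum_{x,y}\PP\big(v\nlr v',\ \eta_x\nlr\eta_y,\ \eta_x\cap\tB_v(3)=\eta_y\cap\tB_{v'}(3)=\emptyset\big).\label{twosteps}
\end{align}
The last sum has $O(1)$ terms. We claim that each is $O(\hchi^{1/2}q_{N/2}(x,y))$. Given the claim, the upper bound in \eqref{goal} follows from Theorem \ref{thm:avoid}.

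The claim is trivial for $\chi\ge1$. For $\chi<1$, let $I\subset\tB_v(1)$ be the geodesic from $v$ to $v'$. The paths in \eqref{twosteps} both avoid $\tB_v(2)$. Fix two such paths $\eta$ and $\eta'$. If $v\nlr v'$, then $\phi$ has a zero in $I$. So property (a) and \eqref{zero} give
\[
\PP(v\nlr v',\eta\nlr\eta')\le\PP(\phi\text{ has a zero in }I)\,\PP^I(\eta\nlr\eta')\lesssim\chi^{\frac12}\,\PP^I(\eta\nlr\eta').
\]
The event $\mathsf E:=\{\cC_I\subset\tB_v(2)\}$ occurs if $\phi$ has a zero on every edge leaving $B_v(1)$. Thus $\PP(\mathsf E)\gtrsim1$ by \eqref{zero} and the FKG inequality. By the Markov property and property (a),
\[
\PP(\eta\nlr\eta')\ge\EE\big[\one_{\mathsf E}\,\PP^{\cC_I}(\eta\nlr\eta')\big]\gtrsim\PP^I(\eta\nlr\eta').
\]
Combining the last two displays and averaging over the paths proves the claim. \qed

\subsection{Lower bound in Theorem \ref{thm:main}}

Define $m_v$ and $m_{v'}$ using $f:=\one_{\Ann(N)}$, and let
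\[
X:=|\phi_v|m_v\cdot|\phi_{v'}|m_{v'}\cdot\one_{v\nlr v'}.
\]
Since $\{X>0\}\subset\overline{\mathsf H}$, we have $\PP(\overline{\mathsf H})\ge\EE[X]^2/\EE[X^2]$.

For the first moment, use \eqref{wick1} and \eqref{out} twice, with \eqref{swap} in between. With $D=\cC_{\eta_{v'}^{2N}}$,
\begin{equation}\label{first}
\begin{split}
\EE[X]&=\EE\big[|\phi_v|m_v\,G_{\cC_v}(v',f)\big]\gtrsim N^2\,\EE\big[|\phi_v|m_v\,\Es^{2N}_{\cC_v}(v')\big]\\
&=N^2\,\EE[G_D(v,f)]\gtrsim N^4\,q_{2N}(v,v').
\end{split}
\end{equation}
For the second moment, the Cauchy--Schwarz inequality and \eqref{wick2} give, for any $D$,
\begin{equation}\label{CS}
\EE^D[\phi_v^2m_v^2]\le\Big(3G_D(v,v)\,G_D(v,f)\;\EE^D[|\phi_v|m_v^3]\Big)^{\frac12}.
\end{equation}

\textbf{When $3\le d\le5$.} Let $\sigma^2:=G(f,f)\lesssim N^{d+2}$. Since $V_v\le\sigma^2$, it follows from \eqref{CS}, \eqref{wick1} and \eqref{wick3} that
\[
\EE^D[\phi_v^2m_v^2]\le3\sigma\,G_D(v,v)^{\frac12}\,\EE^D[|\phi_v|m_v].
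\]
Apply this at $v'$ with $D=\cC_v$, and then at $v$ with $D=\cC_{v'}$. By \eqref{near},
\[
\EE[X^2]\lesssim\sigma\hchi^{\frac12}\,\EE\big[\phi_v^2m_v^2\,|\phi_{v'}|m_{v'};v\nlr v'\big]\lesssim\sigma^2\hchi\,\EE[X].
\]
With \eqref{first}, this gives $\PP(\overline{\mathsf H})\gtrsim\hchi^{-1}N^{2-d}q_{2N}(v,v')$. The lower bound in \eqref{goal} now follows from Theorem \ref{thm:avoid}.

\textbf{When $d\ge7$.} Let $a(z):=N^2(1+\|z\|/N)^{2-d}$, so that $G(\cdot,f)\lesssim a(z)$ on $\Box_z$. By \eqref{greendiff}, \eqref{unitbox} and a union bound over the box in which $K$ is first hit, for any $D$ and $K$,
\begin{align*}
(G_D-G_{D\cup K})(f,f)&\lesssim\sum\nolimits_{z:\,\Box_z\cap K\ne\emptyset}a(z)^2,\\
(G_D-G_{D\cup K})(f,v)&\lesssim G_D(v,v)\sum\nolimits_{y:\,\Box_y\cap K\ne\emptyset}a(y)\,g(y,v).
\end{align*}
The second line also uses \eqref{green}. By the Markov property and \eqref{wick1},
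\[
\EE^D[|\phi_v|m_v;v\lr\Box_z]=\EE^D\big[(G_D-G_{D\cup\cC_{\Box_z}})(f,v)\big].
\]
Use the first bound with $K=\cC_v$ in \eqref{wick3}, and then the second with $K=\cC_{\Box_z}$. By property (a) and \eqref{unitbox},
\[
\EE^D[|\phi_v|m_v^3]\lesssim G_D(v,v)\sum_{y,z\in\Z^d}a(z)^2g(z,y)\,a(y)\,g(y,v)\lesssim G_D(v,v)N^{10}.
\]
Here we used $\sum_za(z)^2g(z,y)\lesssim N^6$ and $\sum_ya(y)g(y,v)\lesssim N^4$. Moreover $G_D(v,f)\lesssim G_D(v,v)N^2$ by \eqref{green}. So \eqref{CS} becomes
\[
\EE^D[\phi_v^2m_v^2]\lesssim G_D(v,v)^{\frac32}N^6.
\]
Apply this at $v'$ and then at $v$, as before. By \eqref{near} and \eqref{zero},
\[
\EE[X^2]\lesssim\hchi^3N^{12}\,\PP(v\nlr v')\lesssim\hchi^{\frac72}N^{12}.
\]
On the other hand, $\EE[X]\gtrsim\hchi^{5/2}N^4$ by \eqref{first} and Theorem \ref{thm:avoid}. Therefore $\PP(\overline{\mathsf H})\gtrsim\hchi^{3/2}N^{-4}$. This completes the proof of Theorem \ref{thm:main}. \qed

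\end{document}
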